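\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\fr g}
\newcommand{\h}{\fr h}
\newcommand{\kk}{\fr k}
\newcommand{\m}{\fr m}
\newcommand{\p}{\fr p}
\newcommand{\n}{\fr n}
\newcommand{\cc}{\fr c}
\newcommand{\su}{\fr{su}}
\newcommand{\so}{\fr{so}}
\newcommand{\spp}{\fr{sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
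\DeclareMathOperator{\spn}{span}

\title{Cohomogeneity one manifolds whose radial curvature\\ is positive on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the classification of simply connected cohomogeneity one manifolds with positive or quasipositive curvature holds without any pointwise curvature bound. It is enough that the smallest sectional curvature of the planes containing the normal to the orbits has positive integral over the orbit space. More generally, we find the optimal hypothesis on this function. Outside the classification, every invariant metric of non-negative curvature has a Killing field that is parallel along a shortest geodesic between the singular orbits. The proof rests on a single algebraic condition on the group diagram and does not use the earlier classifications in positive or quasipositive curvature.
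\end{abstract}

Much of what is known about manifolds with positive sectional curvature comes from the study of isometric group actions. After the homogeneous spaces, the first case is that of \emph{cohomogeneity one}, where the orbit space is one dimensional. The simply connected positively curved manifolds of this kind were classified by Verdiani \cite{v1,v2} in even dimensions. Grove, Wilking and Ziller \cite{gwz} treated odd dimensions, up to the seven dimensional candidates $P_k$, $Q_k$ and $R$, and Verdiani and Ziller \cite{vz} excluded $R$.

Wulle \cite{wu} extended the classification to \emph{quasipositive} curvature, which means that all sectional curvatures are non-negative and those at one point are positive. Only the Eschenburg space $E_0^7$ and the Bazaikin space $B_0^{13}$ have to be added, and both are quasipositively curved by work of Kerin \cite{k}. Positive curvature on $P_2$ was found in \cite{de,gvz}, and on all $P_k$ and $Q_k$ in a recent preprint of Ge, Qian and Tuschmann \cite{gqt}. So Wulle's list cannot be shortened. We show that it follows from a much weaker hypothesis.

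Let a compact connected Lie group $G$ act isometrically with cohomogeneity one on a compact simply connected Riemannian manifold $M$. Scale the metric so that $M/G=[0,1]$, and let $c\colon[0,1]\to M$ be a shortest geodesic between the singular orbits. The smallest \emph{radial} curvature
\[
\kappa(t)=\min\{\sec(\dot c(t),v)\mid 0\ne v\perp \dot c(t)\}
\]
is a continuous function on the orbit space.

\begin{theorem}\label{main}
Suppose that $\int_0^1\kappa\,dt>0$, or more generally that some smooth function $\varphi$ on $[0,1]$, with arbitrary boundary values, satisfies
\begin{equation}\label{star}
\int_0^1\big(\kappa\,\varphi^2-\varphi'^2\big)\,dt>0. \tag{$*$}
\end{equation}
Then one of the following holds:
\begin{enumerate}
\item $M$ is equivariantly diffeomorphic to a rank one symmetric space with a linear action.
\item With respect to a connected normal subgroup of $G$ with the same orbits, $M$ is equivariantly diffeomorphic to an Eschenburg space $E_p^7$ or a Bazaikin space $B_p^{13}$ with $p\ge0$, to the Berger space $B^7$, or to $P_k$ or $Q_k$ with $k\ge1$.
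\end{enumerate}
\end{theorem}

The actions in the second item are those of \cite{gwz,wu}; see Table \ref{tcore} and formula \eqref{baz}. A quasipositively curved metric has $\int\kappa>0$, so Theorem \ref{main} contains the main theorem of \cite{wu}. It assumes nothing about planes tangent to the principal orbits, and the radial curvature may change sign. The hypothesis on $\kappa$ is optimal in the following sense.

\begin{theorem}\label{sharp}
If \eqref{star} fails for every $\varphi$, then $M\times\bb S^2$ has a $G\times\SO(3)$-invariant $C^2$ metric with the same function $\kappa$. This action is not one of those in Theorem \ref{main}.
\end{theorem}

In the borderline case there is rigidity.

\begin{theorem}\label{rigid}
Suppose that the action is not one of those in Theorem \ref{main} and that $\int_0^1\kappa\,dt\ge0$, for instance that $\sec\ge0$. Then $\kappa\equiv0$, and some action field is non-zero and parallel along $c|_{[0,1]}$.
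\end{theorem}

Such parallel fields were found for several seven dimensional families in \cite{vz,vz2}.

Our analytic tool is the differential equation of Verdiani and Ziller for virtual Jacobi fields \cite[Theorem A]{vz}. We combine it with the equivariance of the second fundamental forms of the singular orbits, an idea that is also used in \cite{gwz,vz} and in the applications of the Partial Frankel Lemma of \cite{wu}. The outcome is an algebraic property of the group diagram, which we call \emph{definiteness} (Definition \ref{def}). Most of the paper shows that this property alone forces the classification.

\begin{theorem}\label{alg}
A compact simply connected cohomogeneity one manifold with a definite group diagram satisfies the conclusion of Theorem \ref{main}.
\end{theorem}

Conversely, by the known positively curved examples (see \cite[Section 4]{gwz}) and the existence results quoted above, every action in Theorem \ref{main} has a definite diagram, after passing to the normal subgroup in the second item. Theorems \ref{main}, \ref{rigid} and \ref{alg} do not depend on those results.

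Linear primitivity, the Isotropy Lemma, the Rank Lemma and the passage to fixed point sets are ideas from \cite{wi,gwz,wu}. We derive the versions we need from definiteness. The Connectedness Lemma, the Chain and Block Theorems and the classification of fixed point homogeneous manifolds are not used. Besides standard Lie theory, including the lists of transitive actions on spheres and of symmetric pairs \cite{he}, we quote a theorem of Dines \cite{di} and one of Howe \cite{how}. Topological results from \cite{st,u,i1,i2} serve only to pass from a normal subgroup back to $G$.

Section \ref{s1} fixes notation. Section \ref{s2} introduces the obstruction, proves Theorem \ref{sharp}, and reduces Theorems \ref{main} and \ref{rigid} to Theorem \ref{alg}. Sections \ref{s3} and \ref{s4} treat two special situations to which the others are reduced. The classification is carried out in Sections \ref{s5} and \ref{s6}, according to the parity of the normal spheres.

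\tableofcontents

\section{Cohomogeneity one manifolds}\label{s1}

We refer to \cite[Section 1]{gwz} for background. We write $K^\circ$ for an identity component, $Z(A)$ for a centralizer in $G$, and $U^A$ for the vectors of a module $U$ fixed by $A$. Group elements act on $\g$ by $\Ad$, and $\g$ carries an invariant inner product. Actions are compared up to their ineffective kernels.

Extend $c$ to $\bb R$. Let $H$ be the principal isotropy group along $c$, and let $K_j$ be the isotropy group of $c(j)$ for $j\in\bb Z$. The group $K_j$ acts transitively on the unit sphere $\bb S^{l_j}$ of the normal space $V_j$ of $B_j=G/K_j$, and $H$ is the stabilizer of $v_j=\dot c(j)$. The \emph{diagram} $H\subset\{K_0,K_1\}\subset G$ determines the action. We also use diagrams of manifolds that are not simply connected, but always with $G$ connected and $l_j\ge1$.

A \emph{Weyl element at $j$} is any $w_j\in K_j$ with $w_jv_j=-v_j$. It normalizes $H$, conjugates $K_{j+i}$ to $K_{j-i}$, and can be chosen in $K_j^\circ$. Put
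\[
\n=\h^\perp,\qquad \p_j=\kk_j\cap\n,\qquad \m_j=\kk_j^\perp,\qquad N=\m_0\cap\m_1 .
\]
Then $V_j\cong\bb R\oplus\p_j$ as an $H$-module.

If $l_j=1$, let $X_j\in\p_j$ rotate $V_j$ with unit speed and put $h_j=\exp(2\pi X_j)\in H$. The vector $X_j$ is fixed by $H^\circ$. If $l_j\ge2$, then $K_j^\circ$ has a simple normal subgroup $K_j'$ that is transitive on $\bb S^{l_j}$, and we put $H_j'=K_j'\cap H$. The possibilities are listed in Table \ref{tsph}. The table also shows that a homogeneous fibration of a sphere, with connected fibre and with base and fibre of positive dimension, is a Hopf fibration.

If $M$ is simply connected, then $l_j\ge1$, and van Kampen's theorem gives (\cite[Lemma 1.6]{gwz}, \cite[Lemma 1.10]{ho}):
\begin{equation}\label{gen}
H\text{ is generated by }H^\circ\text{ and the elements }h_j\text{ with }j\in\{0,1\},\ l_j=1 .
\end{equation}
This also holds for the action of the universal cover of $G$. So a simply connected $G$-manifold is determined by $\g,\kk_0,\kk_1,\h$ together with the vectors $\pm X_j$ for $l_j=1$. We identify actions by showing that these data are unique up to isomorphism in the case at hand, and naming an action that belongs to this case.

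\begin{lem}\label{elem}
\begin{enumerate}
\item[(a)] The subalgebra generated by the orthogonal complement of a subalgebra of $\g$ is an ideal.
\item[(b)] If $K_j'$ projects non-trivially to $r$ simple factors of $G$, then $\rk G-\rk K_j\ge(r-1)\rk K_j'$.
\item[(c)] Let $\kk\subset\g$ be a subalgebra with $\kk^\perp=U\oplus\fr z$, where $\fr z$ is a trivial $\kk$-module. Suppose $(\kk,U)$ is $(\so(m),\bb R^m)$ with $m\ge3$, or $(\g_2,\bb R^7)$, or $(\su(3),\bb C^3)$. In the last case assume $[\fr z,U]=0$. Then $\kk+U$ is an ideal, isomorphic to $\so(m+1)$, $\so(7)$ or $\g_2$ respectively, with $\kk$ embedded in the standard way.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It is normalized by the given subalgebra and by its complement.

(b) The product of the $r$ projections commutes with the complementary factor of $K_j'$ in $K_j^\circ$ and meets it in a finite group.

(c) The algebra $\fr z$ acts on $U$ by skew intertwiners, so $[\fr z,U]=0$ in all cases. Hence $\fr z$ and its complement are ideals. In the first two cases the isotropy group of the pair $(\kk+U,\kk)$ is transitive on $2$-planes, so the pair belongs to a round sphere and appears in Table \ref{tsph}. In the last case $\kk+U$ is simple of dimension $14$.
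\end{proof}

\section{Obstructions from the radial curvature}\label{s2}

\begin{dfn}\label{def}
A diagram is \emph{definite} if there are $K_j$-equivariant homogeneous quadratic maps $\beta_j\colon\m_j\to V_j$, $j=0,1$, such that the quadratic forms $b_j=\langle\beta_j,v_j\rangle$ have positive definite sum on $N$. This includes the case $N=0$.
\end{dfn}

The next proposition reduces Theorems \ref{main} and \ref{rigid} to Theorem \ref{alg}.

\begin{prop}\label{obs}
Suppose that the diagram along $c$ is not definite. Then \eqref{star} fails for every $\varphi$. If moreover $\int_0^1\kappa\ge0$, then $\kappa\equiv0$ and a non-zero action field is parallel along $c|_{[0,1]}$.
\end{prop}

\begin{proof}
Regard $\xi\in\m_j$ as a covector of $B_j$ at $c(j)$, and let $\pi$ be the projection of a tubular neighbourhood onto $B_j$. For small $x\in V_j$ the function $|\pi^*\xi|^2_{\exp x}$ is smooth, quadratic in $\xi$, and $K_j$-invariant. Its gradient in $x$ at $0$ is an equivariant quadratic map $\beta_j\colon\m_j\to V_j$.

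Dines \cite[Theorem 2]{di} proved that if two real quadratic forms have no common non-trivial zero, then their joint range is either $\bb R^2$ or a closed sector of angle less than $\pi$. In the second case a linear combination of the forms is positive definite. This cannot happen for $b_0|_N$ and $b_1|_N$, since the $\beta_j$ may be multiplied by arbitrary real numbers and the diagram is not definite. Hence there is $0\ne\xi\in N$ with $b_0(\xi)\ge0\ge b_1(\xi)$.

Define a field $Y\perp\dot c$ along $c|_{(0,1)}$ by $\langle Y,X^*\rangle=\langle\xi,X\rangle$ for all $X\in\g$, where $X^*$ is the action field. Near each endpoint $Y$ is dual to $\pi^*\xi$. So it extends smoothly and without zeros to $[0,1]$, and $(|Y|^2)'(j)=b_j(\xi)$.

Let $S$ be the shape operator of the principal orbits, so that $(X^*)'=SX^*$ and $S'+S^2+R(\cdot,\dot c)\dot c=0$. Then $Y'=-SY$. Put $E=Y/|Y|$ and $\psi=-|Y|'/|Y|=\langle SE,E\rangle$. Then $E'=-SE+\psi E$, and we obtain the equation of \cite{vz}:
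\[
\psi'=-\psi^2-3|E'|^2-\sec(\dot c,E).
\]
Therefore
\[
(\psi\varphi^2)'\le\varphi'^2-\kappa\varphi^2-(\varphi'-\psi\varphi)^2-3\varphi^2|E'|^2 .
\]
Since $\psi(0)\le0\le\psi(1)$, integration gives
\[
\int_0^1(\kappa\varphi^2-\varphi'^2)\le-\int_0^1\big((\varphi'-\psi\varphi)^2+3\varphi^2|E'|^2\big)\le0 .
\]
If $\int\kappa\ge0$, take $\varphi=1$ to get $\psi=0$ and $E'=0$. Then $Y'=0=SY$. So $Y$ solves $Y'=SY$ and is an action field. Finally $\kappa\le\sec(\dot c,E)=0$, which forces $\kappa\equiv0$.
\end{proof}

\begin{lem}\label{basic}
A definite diagram has the following properties.
\begin{enumerate}
\item[(a)] We have $b_j(w_j\xi)=-b_j(\xi)$, so $b_j$ has trace zero on every $w_j$-invariant subspace. No non-zero subspace of $N$ is invariant under both a Weyl element at $0$ and a Weyl element at $1$.
\item[(b)] If $l_j=1$, then $b_j(\exp(tX_j)\xi)$ is a linear combination of $\cos t$ and $\sin t$. So the complex bilinear form $b_j$ pairs eigenvectors of $\ad X_j$ with eigenvalues $ix$ and $ix'$ trivially unless $x+x'=\pm1$.
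\item[(c)] \emph{(Linear primitivity)} $\g=\sum_{j\in\bb Z}\kk_j$. In particular $\kk_0$ and $\kk_1$ generate $\g$. If some $w_0$ is central in $G$, then $b_0=0$ and $\g=\kk_0+\kk_1+\kk_2$.
\item[(d)] The elements of $H$ that act trivially on $V_0$ and $V_1$ act trivially on $M$.
\item[(e)] If $l_j\ge2$ and $K_j'$ is normal in $G$, then $N=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from $b_j(k\xi)=\langle\beta_j(\xi),k^{-1}v_j\rangle$. For (c), apply (a) to the complement of $\sum\kk_j$. If $w_0$ is central, then $K_{-j}=K_j$, so every $K_j$ is one of $K_0,K_1,K_2$. The group in (d) is normal in $H$ and centralizes $\p_0$ and $\p_1$, so it is normal in $G$ by (c). In (e), say for $j=0$, the space $N=(\kk_0'+\kk_1)^\perp$ is $K_1$-invariant and is centralized by $K_0'$. Now use (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By assumption the lowest Neumann eigenvalue $\lambda$ of $-d^2/dt^2-\kappa$ on $[0,1]$ is non-negative. A positive eigenfunction $u$ has $u'(0)=u'(1)=0$ and so defines an invariant $C^2$ function on $M$. The warped product $M\times_u\bb S^2$ has the additional radial curvature $-u''/u=\kappa+\lambda$, so $\kappa$ is unchanged. (If $\lambda>0$, a smooth approximation of $u$ works as well.)

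A normal subgroup of $G\times\SO(3)$ with the same orbits contains $\SO(3)$. For any metric invariant under it, a normal geodesic is fixed by a circle in $\SO(3)$ and so has constant $\bb S^2$-coordinate. By Lemma \ref{basic}(c) no diagram of this action is definite. The actions in Theorem \ref{main} preserve quasipositively curved metrics, so they have definite diagrams by Proposition \ref{obs}.
\end{proof}

\begin{lem}[Reduction Lemma]\label{red}
Let the diagram be definite and let $A\subset H$ be a closed subgroup. If $\p_0^A,\p_1^A\ne0$, then the intersections of $H,K_0,K_1$ with $Z(A)^\circ$ form a definite diagram with slices $V_j^A$. If $\p_1^A=0$ and $\p_0^A,\p_2^A\neq0$, the same holds for $H,K_0,K_2$.
\end{lem}

\begin{proof}
The orbit of $v_j$ under $K_j\cap Z(A)^\circ$ is open and closed in the unit sphere of $V_j^A$, and $\beta_j$ maps $\m_j^A$ to $V_j^A$. This proves the first claim. For the second, transport $\beta_0$ by $w_1$, so that $b_2(\xi)=b_0(w_1^{-1}\xi)$ after a choice of sign. If $0\ne\xi\in\m_0^A\cap\m_2^A$, then $\xi\perp\p_1$, so $\xi$ and $w_1^{-1}\xi$ lie in $N$. In the sum of their two inequalities the terms $b_1$ cancel, and $b_0(\xi)+b_2(\xi)>0$ remains.
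\end{proof}

We call this diagram the \emph{reduction} by $A$, and we divide it by the identity component of its ineffective kernel when convenient.

\begin{prop}\label{zero}
If $M$ is simply connected and $N=0$, then $M$ is a rank one symmetric space with a linear action.
\end{prop}

\begin{proof}
If $l_0=l_1=1$, the effective group is a torus of dimension at most two, and we get the standard action on $\bb S^2$ or $\bb S^3$. So let $l_0\ge2$. Then $B_1$ is simply connected by transversality. Put $L=K_0\cap K_1$ and $F=L/H$. Since $\g=\kk_0+\kk_1$, there are homogeneous fibrations $\bb S^{l_0}\to B_1$ and $\bb S^{l_1}\to B_0$ with fibre $F$. In particular $F$ is connected.

If one $B_j$ is a point, the other is a point or the base of a Hopf fibration. This is the diagram of a linear action with a fixed point. If $F$ is a point, then $G/H=B_0\times B_1$ is a product of homogeneous spheres, and $M$ is the unit sphere in the sum of the two representations.

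Otherwise both maps are Hopf fibrations, and $L$ is connected of maximal rank because $G/L=B_0\times B_1$. So $\m_0$ and $\m_1$ are sums of different root spaces. Hence $\m_0\subset\kk_1$, $\m_1\subset\kk_0$ and $[\m_0,\m_1]\subset N=0$. By Lemma \ref{elem}(a), $G$ is locally a product $A_0\times A_1\times A$, where only $A_j$ acts non-trivially on $B_j$. By Table \ref{tsph}, $A_j$ is transitive on the sphere over $B_j$. So the commuting groups $L\cap A_0$ and $L\cap A_1$ are both transitive on $F$. This excludes $F=\bb S^7$. Hence $F$ is the unit sphere in $\bb K=\bb C$ or $\bb H$, and the two groups act by left and right multiplication. The factor $A$ acts by a character if $\bb K=\bb C$ and trivially if $\bb K=\bb H$. This is the diagram of the linear action on a projective space $\bb P(\bb K^a\oplus\bb K^b)$.
\end{proof}

Call the action \emph{minimal} if no proper connected normal subgroup has the same orbits. It suffices to prove Theorem \ref{alg} for minimal actions. Indeed, definiteness passes to a subgroup with the same orbits, because $\m_j$ is the cotangent space of $B_j$. Moreover, every cohomogeneity one action on a complex, quaternionic or Cayley projective space is linear \cite{u,i1,i2}. On a sphere the only non-linear ones are the actions on Brieskorn varieties \cite{st}, and these are minimal once they are made effective. So if a normal subgroup with the same orbits acts linearly, then so does $G$.

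A minimal action is almost effective. If its diagram is definite, Lemma \ref{basic}(c) gives:
\begin{equation}\label{min}
\text{an ideal }\fr s\text{ with }\kk_0+\kk_1\subset\fr s+\h\text{ equals }\g .
\end{equation}
This applies in particular to an ideal containing $\kk_0'$ and $\kk_1'$.

\section{Weyl elements and the core}\label{s3}

We first treat diagrams with $\h=0$, without assuming \eqref{gen}. Then $l_j\in\{1,3\}$. If $l_j=1$, put $w_j=\exp(\pi X_j)$. If $l_j=3$, then $K_j^\circ=\Sp(1)$ meets $H$ trivially, and we put $w_j=-1\in K_j^\circ$ and $h_j=1$. In both cases $w_j$ fixes $\kk_j$ and $w_j^2=h_j$. The \emph{speed} of $X\in\g$ in an ideal $\su(2)$ is the angular velocity $x\ge0$ of $\Ad\exp(tX)$ on that ideal.

\begin{lem}[Core Lemma]\label{core}
Consider a definite diagram with $\h=0$. If $l_j=3$, then $w_j$ is central in $G$. If $N\ne0$, then after possibly exchanging $K_0$ and $K_1$ the diagram has one of the following types:
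\begin{enumerate}
\item[(E)] $(l_0,l_1)=(3,1)$, $\kk_0$ is diagonal in $\g=\su(2)^2$, and $h_1$ is central.
\item[(Q)] $l_0=l_1=1$, $h_1X_0=-X_0$, and $h_0$ is central.
\item[(P)] $l_0=l_1=1$, $h_1X_0=-X_0$, and $h_0X_1=-X_1$.
\end{enumerate}
The algebra $\g$ and the speeds are as in Table \ref{tcore}. In types Q and P the components of $X_0$ and $X_1$ in each simple ideal are perpendicular. If $M$ is simply connected, it is the manifold named in the table.
\end{lem}

\begin{proof}
\emph{Step 1: $h_0$ and $h_1$ are central.} Then $(\Ad w_j)^2=1$. The common $(-1)$-eigenspace lies in $N$, so it vanishes by Lemma \ref{basic}(a). Hence $\g=\g^{w_0}+\g^{w_1}$, and the centralizer of $\Ad w_0$ is transitive on the conjugacy class of $\Ad w_1$. Some member of this class shares a maximal torus with $\Ad w_0$ (compare \cite[Lemma 3.2]{wu}). Therefore $\Ad w_0$ and $\Ad w_1$ commute.

By Lemma \ref{basic}(a) the $(-1)$-eigenspace of $w_0$ now meets $\m_1$ trivially, so its dimension is at most $l_1$. This dimension is even, and it is divisible by $4$ if $l_0=3$. Thus $w_0$ is central whenever $l_0\ge l_1$. If $l_0=l_1$, both $w_j$ are central and $N=0$.

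\emph{Step 2: $(l_0,l_1)=(3,1)$.} If $h_1$ is not central, it acts non-trivially on $\kk_0$ and fixes a line there. Step 1 applies to the reduction by $h_1$ and shows that $\g^{h_1}$ has dimension at most two, so it is abelian. Then $w_0$ fixes $X_1$ as well as $\kk_0$. So $w_0$ is central in every case.

Let $N\ne0$. The algebra $\g=\kk_0+\kk_1+\kk_2$ has dimension at most $7$, and $\kk_0$ is not an ideal. So $\kk_0$ is diagonal in an ideal $\su(2)^2$. Any two diagonals intersect non-trivially, hence $\g=\su(2)^2$. As $h_1$ normalizes $\kk_0$, we have $h_1=za$ with $z$ central, $z^2=1$ and $a\in K_0^\circ$. Then $a^2\in H\cap K_0^\circ=\{1\}$, so $a\in\{1,w_0\}$ and $h_1$ is central. Thus $X_1$ has integer speeds $p,q$.

Since $b_0=0$, the form $b_1$ is positive on $N$, and $\dim N\ge2$. If $|p-q|\neq1$, Lemma \ref{basic}(b) shows that $b_1$ vanishes on a hyperplane of $\m_1$, a contradiction. This gives type E.

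\emph{Step 3: $l_0=l_1=1$ and $h_1$ is not central.} Each $h_j$ fixes $X_j$ and preserves the other vector up to sign, and the two vectors generate $\g$. So the $\Ad h_j$ commute and have square one. We have $h_1X_0=-X_0$, and hence $w_0h_1w_0^{-1}=h_0h_1$.

If $h_0$ is central, then $h_1$ fixes $X_{-1}=w_0X_1$, and $h_{-1}=h_0h_1$. Step 1 applies to the reduction of $H\subset\{K_{-1},K_1\}$ by $h_1$. So $\g^{h_1}$ is abelian of dimension at most two.

If $h_0$ is not central, then $h_0X_1=-X_1$. The group generated by $h_0,h_1$ is normalized by $w_0,w_1$, so it acts non-trivially on every line $\kk_j$. By linear primitivity it has no non-zero fixed vector. So $h_0=-1$ on $\g^{h_1}$, which is again abelian, and $\g$ has trivial centre.

In both cases $\g^{h_1}$ is a Cartan subalgebra and $h_1=-1$ on all root spaces. So no sum of two roots is a root, and every simple ideal is $\su(2)$. The components of $X_0$ and $X_1$ in the $s$-th simple ideal are non-zero and perpendicular. Denote their directions by $e_s,f_s$ and their speeds by $x_s,y_s$, and complete $e_s,f_s$ by $n_s$ to an orthonormal basis. Then $y_s\in\frac12+\bb Z$. Also $x_s\in\bb Z$ in type Q and $x_s\in\frac12+\bb Z$ in type P.

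In type P the $w_j$ act on each ideal as quarter turns about perpendicular axes. So $\Ad(w_1w_0)$ has order three, $\kk_{j+6}=\kk_j$, and $\dim\g\le6$. Thus $\rk G\le2$ in both types. As $n_s\in N$, Lemma \ref{basic}(b) gives
\begin{equation}\label{half}
\min\{x_s,y_s\}=\tfrac12\quad\text{for each }s.
\end{equation}

If $\g=\su(2)$, take $G=\Sp(1)$. The speed of $X_j$ is $2/|H\cap K_j^\circ|$. It is at most $1$, because $-1=h_1^2\in H$.

If $\rk G=2$, choose $0\ne\eta\in\g^{h_1}$ orthogonal to $X_1$. Then $\eta\in N$ and $b_1(\eta)=0$, so $b_0(\eta)>0$. For $\g=\fr u(2)$, Lemma \ref{basic}(b) gives $x_1=1$. For $\g=\su(2)^2$ we have $\eta\in\spn(f_1,f_2)$, and it gives that $|x_1-x_2|=1$ or that some $x_s=\frac12$. This settles type Q.

In type P suppose that $x_1=\frac12$ and $x_2\ge\frac52$. Then $b_0$ depends only on the component in $\spn(f_1,n_1)$. From $b_0(\eta)>0$ we get $b_0(n_1)=-b_0(f_1)<0$. So $b_0\le0$ on $\spn(n_1,n_2)$, and $b_1$ is positive definite there. By symmetry there is $\eta'\in\spn(e_1,e_2)$ with $b_1(\eta')>0$. Then $w_1\eta'\in\spn(n_1,n_2)$ has $b_1(w_1\eta')<0$, a contradiction.

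So each of the pairs $(x_1,x_2)$ and $(y_1,y_2)$ equals $(\frac12,\frac12)$ or has difference $\pm1$. They are not both $(\frac12,\frac12)$, since $X_0$ and $X_1$ would then lie in a diagonal. Together with \eqref{half} this gives the table.

\emph{Step 4: identification.} Let $M$ be simply connected. In types Q and P the table determines $(X_0,X_1)$ up to an automorphism of $\g$. For $\fr u(2)$ note that $X_0\in\su(2)$, so $X_1$ has a non-zero central component. In type E the group $H$ is central, so $K_1$ may be replaced by any conjugate without changing the action \cite[Section 1]{gwz}.
\end{proof}

Now allow $\h\ne0$. Let $T$ be a maximal torus of $H$. \emph{Weights} are weights of $T$ unless stated otherwise. Put $\cc=\n^T$ and $\cc_j=\p_j^T$. These are subalgebras, and $\g^T=\fr t\oplus\cc$. By Table \ref{tsph}, $\cc_j=0$ if $l_j$ is even, $\cc_j=\spp(1)$ if $K_j^\circ$ acts as $\Sp(m)$, and $\dim\cc_j=1$ otherwise. We choose $w_j\in\exp\cc_j$ if $l_j$ is odd. If $l_j$ is even, we choose $w_j\in K_j'$ normalizing $T$.

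Let $l_0$ be odd. The \emph{core} is the reduction by $T$, divided by $T$. It is a definite diagram with finite principal isotropy group and Lie algebra $\cc$. Its singular isotropy algebras are $\cc_0,\cc_1$ if $l_1$ is odd, and $\cc_0,\cc_2$ if $l_1$ is even. If $l_j\ge3$ is odd, the element $h_j$ of the core is trivial, because $K_j^\circ\cap H=H^\circ$ and $H^\circ\cap Z(T)=T$.

\begin{cor}\label{cor}
Consider a definite diagram that satisfies \eqref{gen} and has $l_0$ odd.
\begin{enumerate}
\item[(a)] If $l_1$ is even, then $\cc=\cc_0+\cc_2$.
\item[(b)] \emph{(Rank Lemma)} $\rk G-\rk K_0\le1$. So if $\rk K_0'\ge2$, then $K_0'$ lies in a simple factor of $G$.
\item[(c)] \emph{(Isotropy Lemma)} Every irreducible $H^\circ$-summand of $\n$ occurs in $\p_0$, $\p_1$ or $\p_2=w_1\p_0$. If $l_1$ is odd, then $\p_2\cong\p_0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The core is not of type E, as $\dim\cc_0=\dim\cc_2$. If $l_0\ge3$, its elements $h_0,h_2$ are trivial. If $l_0=1$, then \eqref{gen} gives $H\subset K_0^\circ\cap K_2^\circ$, so $H$ fixes $X_0$ and $X_2$. Hence the core is not of type Q or P either.

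(b) The Core Lemma gives $\rk\cc\le2$, and $\rk K_0=\rk H+1$. Now use Lemma \ref{elem}(b).

(c) If $l_j$ is odd, then $w_j$ centralizes $T$. So $\p_{j+i}$ and $\p_{j-i}$ have the same weights and are isomorphic $H^\circ$-modules. Now use linear primitivity.
\end{proof}

\section{The Block Lemma}\label{s4}

In this section the diagram is definite, almost effective and satisfies \eqref{gen}, with $l_0$ odd and $l_1$ even. By Table \ref{tsph},
\[
K_1^\circ=K_1'\cdot L,\qquad H^\circ=H_1'\cdot L,
\]
where $L$ is connected and acts trivially on $V_1$. By Lemma \ref{basic}(d), $L$ acts on $V_0$ with finite kernel. The weights of $\p_1$ are the short roots of $K_1'$. The following lemma takes the place of the Block Theorem of \cite{wu}.

\begin{lem}[Block Lemma]\label{block}
Suppose that $H_1'$ acts trivially on $V_0$ and that $K_1'$ is not normal in $G$. Then $l_0=1$, $L=1$ and $\g=\fr b\oplus\bb R^a$ with $a\le1$, where $(\fr b,\kk_1)$ is $(\so(l_1+2),\so(l_1+1))$ or $(\so(7),\g_2)$. If $M$ is simply connected, it is $\bb{CP}^{l_1+1}$ for $a=0$ and $\bb S^{2l_1+3}$ for $a=1$, with a linear action.
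\end{lem}

\begin{proof}
Suppose $L\ne1$, and put $T_L=T\cap L$. By the Isotropy Lemma each weight of $\g$ is trivial on $T_L$ or on $T\cap H_1'$. So the sum of a weight of $\p_1$ and a weight that is non-trivial on $T_L$ is never a weight. Hence the ideal generated by the complement of $\g^{T_L}$ commutes with $\p_1$, and therefore with $\kk_1'$. As $T_L$ acts non-trivially on $V_0$, we have $l_0\ge3$, and this ideal meets $\kk_0'$ and so contains it. Then $K_0^\circ=K_0'H^\circ$ normalizes $K_1'$, which is therefore normal in $G$, a contradiction.

Thus $L=1$ and $\p_0=\cc_0$. By the Isotropy Lemma, $\m_1=V_1^d\oplus\bb R^a$ as a $K_1'$-module, with $d\ge1$ and $a+d=\dim\cc$. Fix a weight $\lambda$ of $\p_1$. Let $\fr r\cong\su(2)$ be its root subalgebra in $\kk_1$, and choose $w_1\in\exp\fr r$ normalizing $T$. The centralizer $\fr a$ of $\ker\lambda\subset\fr t$ is graded,
\[
\fr a_{\bb C}=\g_{-\lambda}\oplus\g^T_{\bb C}\oplus\g_\lambda,\qquad\dim\g_\lambda=d+1 .
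\]
Note that $\lambda$ is not a weight of $\kk_0$.

Suppose $l_0=3$. Then $\cc=\cc_0+\cc_2$ is semisimple, so $\g^T$ has centre $\fr t$. Each simple ideal of $\fr a$ with non-trivial grading contributes its grading element to this centre, and $\ker\lambda$ is central in $\fr a$. So there is just one such ideal, and $\g_\lambda$ is an irreducible $\g^T$-module. By the Core Lemma $w_0$ centralizes $\g^T$, so it is a scalar on $\g_\lambda$. The plane of weight $\pm\lambda$ in a copy of $V_1\subset\m_1$ then contradicts Lemma \ref{basic}(a).

So $l_0=1$, $\dim\cc\le2$, and $\g^T$ is a Cartan subalgebra. By the grading, $[\fr a,\fr a]=\su(2)^{d+1}$, and $\fr r$ projects onto each factor. Let $ix_0,\dots,ix_d$ be the eigenvalues of $\ad X_0$ on the root spaces in $\g_\lambda$. For any two factors, the vectors orthogonal to $\fr r$ in the sum of their root planes form a plane in $N$ that is invariant under $T$ and $w_1$. So $b_0$ has positive trace on it. This trace is a multiple of $b_0(\zeta,\bar\zeta)$, with $\zeta\in\g_\lambda$ in the sum of the two root spaces. By Lemma \ref{basic}(b), any two of the numbers $x_s$ differ by $\pm1$. Hence $d=1$, and Lemma \ref{elem}(c) gives $\g$.

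The equation $x_0-x_1=\pm1$ determines the component of $X_0$ in the line $\cc\cap\fr b$ up to sign. If $a=1$, the central component of $X_0$ is non-zero by Lemma \ref{basic}(c), and it can be normalized by an automorphism. So there is at most one simply connected manifold for each $K_1'$ and $a$. They are realized by $\SO(l_1+2)$ or $\Spin(7)$ acting on $\bb{CP}^{l_1+1}$, and by their products with $\SO(2)$ acting on the unit sphere of $\bb C^{l_1+2}$.
\end{proof}

\section{The case of an even dimensional normal sphere}\label{s5}

From now on $M$ is simply connected, the action is minimal, and the diagram is definite. By Proposition \ref{zero} we may assume $N\ne0$. So no $K_j'$ is normal in $G$.

\begin{prop}\label{even}
If $l_1$ is even, then $M$ is a rank one symmetric space with a linear action.
\end{prop}

The proof occupies this section.

\subsection{Both spheres are even dimensional}

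All groups are connected. By linear primitivity $T$ is a maximal torus of $G$, and every root of $G$ is a root of some $K_j$. The Weyl group $W_H$ has index two in each $W_{K_j}$. So $W_G$ preserves the root system of $H$, and $W_G/W_H$ is generated by the two involutions $w_0,w_1$. Its order is not two, since $K_0\ne G$.

Each $K_j'$ lies in a simple factor by Lemma \ref{elem}(b). If these factors were different, $K_0'$ would be normal. So $G$ is simple by \eqref{min}. A proper closed $W_G$-invariant subsystem of its roots is empty or consists of the long roots. If it is empty, $W_G$ is generated by two reflections and $\rk G=2$. For the long roots, $W_G/W_H$ has order two in types $B_n$ and $G_2$, and it is the symmetric group on $n$ letters in type $C_n$ and on three letters in type $F_4$. Hence $G/H$ is one of
\[
\SU(3)/T^2,\quad \Sp(2)/T^2,\quad G_2/T^2,\quad \Sp(3)/\Sp(1)^3,\quad F_4/\Spin(8).
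\]
The group $K_j$ is determined by its Weyl group, and so by $w_j$. In the dihedral groups of order $6$, $8$ and $12$, all unordered generating pairs of involutions are conjugate. So each case gives one diagram, that of the linear action on $\bb S^7$, $\bb S^9$, $\bb S^{13}$, $\bb S^{13}$ or $\bb S^{25}$ respectively.

\subsection{One sphere is odd dimensional: preparations}

Let $l_0$ be odd and keep the notation of Section \ref{s4}. By the Block Lemma we may assume that $H_1'$ acts non-trivially on $V_0$. Then $l_0\ge3$, all groups are connected, and $G$ is semisimple by \eqref{min}. Some factor of $H_1'$ is locally a factor of the stabilizer of an odd dimensional sphere. By Table \ref{tsph} this forces $l_1\le6$.

Suppose $K_1'=G_2$. Then $K_0'=\SU(4)$, $\dim L\le1$ and $\dim\cc\le2$. If $L$ is a circle, it acts non-trivially on $\m_1$. Every $G_2$-module has a zero weight, so $\m_1$ then has a non-zero weight that is trivial on $T\cap H_1'$. This contradicts the Isotropy Lemma. So $L=1$ and $\m_1=V_1^d\oplus\bb R^a$ with $d\ge1$ and $a+d\le2$. Lemma \ref{elem}(c) and semisimplicity give $a=0$. Then $w_1=-1$ on $\cc$, so $\cc_2=\cc_0$ and $d=1$. Thus $\g=\so(7)$. Since $\SU(4)$ is transitive on $\Spin(7)/G_2$, we get $N=0$, a contradiction.

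So $K_1'$ is covered by $\Spin(l_1+1)$. Let $\iota\in T$ be the image of the non-trivial central element, and let $\g=\g^+\oplus\g^-$ be its eigenspace decomposition. It commutes with $w_0$ and with $K_1$. As it centralizes $\h$, we have $\kk_0^-\subset\kk_0'$. By linear primitivity $\g^-$ is spanned by conjugates of $\kk_0^-$. If $\fr s$ is a simple ideal with $\fr s^-\ne0$, then $(\fr s,\fr s^+)$ is an irreducible symmetric pair of equal rank, and $\fr s^+$ is an ideal of $\g^+$. If $\rk K_0'\ge2$, the Rank Lemma shows that there is at most one such $\fr s$, and that it contains $\kk_0'$.

Suppose $K_0^\circ$ acts as $\SU(m)$ or $\U(m)$, and $\iota=-1$ on $\bb C^{m-1}\subset\p_0$. In the reduction by $\iota$ the first slice is a plane on which $H$ acts trivially. So Lemma \ref{basic}(d),(e) and the Block Lemma give
\begin{equation}\label{plus}
\g^+=\fr b\oplus\fr l\oplus(\text{abelian}),\qquad\text{where }\fr b=\kk_1'\ \text{ or }\ \kk_1'\subset\fr b\cong\so(l_1+2).
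\end{equation}

\subsection{The cases $l_1=6$ and $l_1=4$}

Let $l_1=6$. Then $K_0'=\SU(5)\supset H_1'=\SU(4)$ and $L$ is abelian. The simple ideal containing $\kk_0'$ meets $\kk_1'$, so $\g$ is simple by \eqref{min}. By \eqref{plus} the semisimple part of $\g^+$ is $\so(7)$ or $\so(8)$. Hence $\g$ is $\so(9)$ or $\so(10)$, and only the latter contains $\su(5)$. So $\g^+=\so(8)\oplus\so(2)$. As $\iota=-1$ on $\g^-$, the algebra $\kk_1'$ acts on $\bb R^8$ by the spin representation, and $\fr l$ is $0$ or $\so(2)$.

The algebra $\kk_0'$ is given by a complex structure on $\bb R^8\oplus\bb R^2$ that commutes with $\SU(4)$. This leaves two choices. They are exchanged by a reflection of $\bb R^2$, which preserves $\kk_1$ and $\h$. We obtain the linear actions of $\Spin(10)$ on $\bb S^{31}$ and $\bb{CP}^{15}$.

Let $l_1=4$ and write $H_1'=S_1\cdot S_2$ with $S_i\cong\Sp(1)$. We use the following fact from the list of irreducible symmetric pairs:
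\begin{equation}\label{sp}
\begin{gathered}
\text{if }\fr s^+\text{ has an ideal }\spp(2)\text{ such that }-1\in\Sp(2)\text{ acts non-trivially on }\fr s^-,\\
\text{then }(\fr s,\fr s^+)=(\spp(r+2),\spp(2)\oplus\spp(r)).
\end{gathered}
\end{equation}
Up to exchanging $S_1$ and $S_2$, Table \ref{tsph} leaves three cases. Note that $S_2$ is normal in $K_0$ if it acts trivially on $V_0$.

\emph{(a) $K_0'=\SU(3)$ and $H_0'=S_1$.} Then $S_2$ acts trivially on $V_0$, $L$ is abelian, and $\g$ is simple as above. By \eqref{plus} the semisimple part of $\g^+$ is $\so(5)$ or $\so(6)$. So $\g$ is $\so(7)$, $\so(8)$, $\spp(4)$ or $\su(5)$. Only for $(\su(5),\fr u(4))$ does $-1\in\Sp(2)$ act non-trivially. Then $\kk_0'$ is the semisimple part of the centralizer of $S_2$, and $\fr l$ is $0$ or the centre of $\fr u(4)$. These are the linear actions of $\SU(5)$ on $\bb S^{19}$ and $\bb{CP}^9$.

\emph{(b) $K_0'=\Sp(2)$, $H_0'=S_1$, and $S_2$ acts trivially on $V_0$.} Again $\g$ is simple, and $\dim L\le3$. In the reduction by $\iota$ the first slice is $\bb H$, with trivial action of $H_1'$. By the Block Lemma $\kk_1'$ is an ideal of $\g^+$, and Lemma \ref{basic}(e) gives $\dim\g^+\le\dim\kk_1+3\le16$. By \eqref{sp}, $\g=\spp(3)$. Since $\rk H<\rk G$, we have $L=1$. Also $\kk_0'$ is the centralizer of $S_2$. This is the action of $\Sp(3)$ on the Cayley plane.

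\emph{(c) $K_0$ acts as $\Sp(m)\Sp(1)$ with $m\ge1$, and $S_1$ acts non-trivially on $\mathrm{Im}\,\bb H\subset\p_0$.} Either $S_2$ acts trivially on $V_0$ and $L=\Sp(m-1)$, or $m=2$, $S_2=H_0'$ and $L=1$. In both cases the non-zero weights of $\m_1^+$ are roots of $K_1'$, and a long root occurs. So $\m_1^+$ contains the adjoint module of $K_1'$, and each of its irreducible summands has a zero weight. As $\dim\cc\le2$, it is the adjoint module. There is no simple algebra of dimension $20$, so
\[
\g^+=\spp(2)\oplus\spp(2)\oplus\fr l,\qquad\text{with }\kk_1'\text{ diagonal.}
\]
If $S_2=H_0'$, then $\g^-=0$ and $K_0'$ projects to both factors, contrary to the Rank Lemma. So $S_2$ acts trivially on $V_0$. If $m=1$, then $\g=\g^+$. If $m\ge2$, then $\fr s^+$ contains $\fr l$, and \eqref{sp} applies to one of the first two ideals. In both cases $\g=\spp(2)\oplus\spp(m+1)$. For dimension reasons $\kk_0$ is the normalizer of the Lie algebra of $S_2$. This is the tensor product action on $\bb S^{8m+7}$.

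\subsection{The case $l_1=2$}

The circle $H_1'$ acts non-trivially on $V_0$. So $K_0$ acts as $\U(m)$ or $\Sp(m)\U(1)$ with $m\ge2$, and $\cc$ is abelian of dimension at most two. Write weights as $(r,\nu)$, where the \emph{degree} $r\in\bb Z$ is the value on the coroot of $K_1'$ and $\nu$ is the restriction to $T\cap L$. Then $\p_1$ has the weights $(\pm2,0)$, and $w_1$ reverses degrees. The summand $\bb C^{m-1}$ or $\bb H^{m-1}$ of $\p_0$ has degrees $\pm s$ for some $s\ge1$. In the quaternionic case $\mathrm{Im}\,\bb H$ has degrees $0,\pm2s$.

The next lemma uses only that the diagram is definite and almost effective with $H$ connected.

\begin{lem}\label{deg}
Either $s=1$, or $s=2$, $L=1$, $\g=\su(2)^2$, $\kk_0'$ is an ideal and $\kk_1$ is diagonal.
\end{lem}

\begin{proof}
If $(s,\nu)$ is a weight of $\m_1$, then so is $(s-2,\nu)$. If $L\ne1$, there is such a weight with $\nu\neq0$. In the quaternionic case we can take $\nu$ non-trivial on $T\cap H_0'$. The Isotropy Lemma then gives $s-2=\pm s$, so $s=1$. If $L=1$, then $K_0$ acts as $\U(2)$, all degrees lie in $\{0,\pm2,\pm s\}$, and the same argument gives $s\in\{1,2,4\}$.

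Let $s=4$. Then $\m_1$ has at most two irreducible $K_1$-summands, each of dimension $1$, $3$ or $5$. A simple ideal in which degree $4$ occurs contains a summand $\bb R^5$ and the projection of $\kk_1$. So it is unique and has dimension $8$, $9$, $11$ or $13$, that is, it is $\su(3)$. Its root plane of degree $\pm4$ generates $\kk_0'$. The Weyl element $-1\in K_0'$ acts as $-1$ on the other two root planes. So the plane of degree $\pm2$ in $\bb R^5$, which lies in $N$, contradicts Lemma \ref{basic}(a).

Let $s=2$. The algebra $\g$ is generated by $\kk_0'$ and $\kk_1$, so it is semisimple. All roots for the Cartan subalgebra $\g^T$ have degree $\pm2$. So $\g$ is a sum of copies of $\su(2)$, and $\kk_1$ projects onto each. Then $w_1=-1$ on $\g^T$, so $\cc=\cc_0$ and $\rk G=2=\rk K_0$. By Lemma \ref{elem}(b), $\kk_0'$ is an ideal.
\end{proof}

Since $N\ne0$, we have $s=1$, and $\g^-$ is the part of degree $\pm1$. In the unitary case \eqref{plus} holds. In the quaternionic case the reduction by $\iota$ has $s=2$. Applying Lemma \ref{deg} to it gives $\fr l=\spp(m-1)$ and $\g^+=\fr b\oplus\fr l$, where $\fr b=\su(2)^2$ has one factor in $\kk_0'$. In both cases $\fr b$ has one or two factors $\su(2)$, and $\kk_1'$ projects onto each.

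Let $\fr s$ be a simple ideal with $\fr s^-\ne0$. It contains at least one factor of $\fr b$. Every simple ideal of $\fr s^+$ acts non-trivially on each irreducible summand of $\fr s^-_{\bb C}$. Two factors would therefore produce a degree at least $2$ in $\fr s^-$. So $\fr s$ contains exactly one.

In the quaternionic case this means $\fr s^+\subsetneq\kk_0'\subset\fr s$. As $\fr s^+$ is a maximal subalgebra, $\kk_0'=\fr s$ is an ideal, a contradiction.

In the unitary case $\fr s^+=\su(2)\oplus\su(m-1)\oplus(\text{abelian})$, and the first factor acts on $\fr s^-$ by copies of $\bb C^2$. So the pair is quaternion-K\"ahler. If $m\ge3$, then $\su(m)\subset\fr s$, and $\su(m-1)$ acts on $\fr s^-$ by copies of $\bb C^{m-1}$. This excludes $\spp(2)$, $\g_2$ and $\fr e_6$ from Wolf's list \cite{wo}. So for all $m\geq 2$ we have $\fr s=\su(m+1)$, and $\kk_1'$ projects to a $2\times2$ block.

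To a simple ideal contained in $\g^+$ the algebra $\kk_0'$ projects trivially. By \eqref{min} such an ideal is a factor of $\fr b$. Hence
\[
\g=\su(m+1),\qquad\g=\su(2)\oplus\su(m+1),\qquad\text{or}\qquad m=2\text{ and }\g=\su(3)^2 .
\]
In each factor $\SU(m+1)$ the group $K_0'=\SU(m)$ projects to the pointwise stabilizer of a line. The only alternative is $\SO(3)\subset\SU(3)$. It is excluded in the first two cases because $K_0'$ is simply connected, and in the third because $\rk K_0\ge3$. The line is $H$-invariant, and degree $2$ does not occur in $\kk_0'$. So it is one of the two eigenlines of $H_1'$ in the block $\bb C^2$, which are exchanged by $w_1$.

If $\g=\su(3)^2$, it follows that $-1\in K_0'$ acts as $-1$ on both root planes of degree $\pm2$. Then the plane of degree $\pm2$ in $\m_1$ contradicts Lemma \ref{basic}(a). In the other two cases $\fr l$ is $\su(m-1)$ or the centralizer $\fr u(m-1)$ of $\kk_1'$. The latter is impossible for $\g=\su(m+1)$, as $\rk H<\rk G$. Three diagrams remain. They belong to $\SU(m+1)$ acting on $\bb{HP}^m$ and to $\SU(2)\times\SU(m+1)$ acting on $\bb S^{4m+3}$ and $\bb{CP}^{2m+1}$. This proves Proposition \ref{even}.

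\section{The case of two odd dimensional normal spheres}\label{s6}

We keep the assumptions made at the beginning of Section \ref{s5}. If $\h=0$, the Core Lemma applies. So the following proposition completes the proof of Theorem \ref{alg}.

\begin{prop}\label{odd}
If $l_0,l_1$ are odd and $\h\ne0$, then $M$ is a sphere or a complex projective space with a linear action, or a Bazaikin space $B_p^{13}$ with $p\ge0$.
\end{prop}

By Lemma \ref{basic}(d), some $l_j\ge3$. Then $h_j$ is trivial in the core, so the core is not of type P.

\subsection{The core has type Q}

Here $l_1=1$, $l_0\ge3$ and $\cc_0=\bb RX_0$, where $X_0$ rotates the plane $V_0^T$ with unit speed. By Lemma \ref{basic}(d), $K_0$ acts on $V_0$ with finite kernel. The element $h_1$ centralizes $H^\circ$ and acts on $V_0^T$ as a reflection, so it has determinant $-1$ on $V_0$.

If the $K_0^\circ$-module $V_0$ is of complex type, then $h_1$ is antilinear. So the set of complex weights of $V_0$ is symmetric about $0$. By Table \ref{tsph} this happens only for $\SU(3)$. If $V_0$ is of real type, the determinant shows that $h_1$ induces an outer automorphism. Then $K_0^\circ$ acts as $\SO(2k)$ with $k\ge2$.

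By the Isotropy Lemma the only non-zero weights of $\m_0$ are those of $V_0$. So each irreducible $K_0^\circ$-summand of $\m_0$ is trivial, or $V_0$, or, for $\SO(4)$, one of $\Lambda^2_\pm V_0$. The last two are exchanged by $h_1$ and so occur in pairs. Each copy of $V_0$ contributes to $\m_0^T=\cc\ominus\cc_0$ a plane on which $X_0$ has speed $1$. Every other summand contributes a line that commutes with $X_0$.

By Table \ref{tcore}, $\cc$ is $\su(2)$ or $\fr u(2)$, and $\m_0=V_0\oplus\bb R^a$ with $a\le1$. The summand $\bb R^a$ is the centre of $\cc$. It annihilates $V_0^T$ and hence $V_0$. By Lemma \ref{elem}(c), $\g=\fr b\oplus\bb R^a$ with $\fr b=\so(2k+1)$ or $\g_2$.

The $\fr b$-component of $X_1$ lies in $V_0^{H^\circ}$, and its length is determined by its speed $\frac12$. This space is a line for $\SO(2k)$. For $\SU(3)$ it is a plane rotated by $\exp\bb RX_0$, which centralizes $H^\circ$. If $a=1$, the central component of $X_1$ is non-zero. So there is one diagram for each $\fr b$ and $a$. We obtain $\SO(2k+1)$ acting on $\bb{CP}^{2k}$, $G_2$ acting on $\bb{CP}^6$, and their products with $\SO(2)$ acting on $\bb S^{4k+1}$ and $\bb S^{13}$.

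\subsection{The remaining cores}

Now $\cc=\cc_0+\cc_1$ or the core has type E. So either $\cc$ is abelian, or some $\cc_j=\spp(1)$ and $w_j$ is central in $Z(T)$ by the Core Lemma. In both cases Weyl elements taken from $T\exp\cc_0$ and $T\exp\cc_1$ commute.

\begin{lem}\label{central}
Let $l_j\ge3$, and let $z$ be a central involution of $K_j'$ that acts as $-1$ on $V_j$. Then $z$ is central in $G$.
\end{lem}

Such a $z$ exists if $K_j'$ acts as $\Sp(m)$, $\Spin(7)$, $\Spin(9)$ or $\SO(8)$.

\begin{proof}
Let $j=0$. The Weyl element $z$ is central in $K_0^\circ$, so it lies in $T\exp\cc_0$ and commutes with $w_1$. By Lemma \ref{basic}(a) its $(-1)$-eigenspace meets $\m_1$ trivially. So $K_1^\circ$ is transitive on $\Sigma=G/Z(z)^\circ$. This is a simply connected symmetric space of even dimension, and $H^\circ$ fixes its base point.

Suppose $\Sigma$ is not a point. Then $l_1\ge3$ and $\bb S^{l_1}\to\Sigma$ is a Hopf fibration. So $\Sigma$ is the symmetric space $\bb{CP}^r$, $\bb{HP}^r$ or $\bb S^8$, and $G$ acts on it through a simple factor $\SU(r+1)$, $\Sp(r+1)$ or $\Spin(9)$. The simple group $K_0'$ fixes the base point and contains the geodesic symmetry $z$. For $\bb{CP}^r$ this gives $-1\in\SU(r)$, so $r$ is even. By Table \ref{tsph}, in all remaining cases $K_1'$ has rank at least two and maps onto the simple factor. By the Rank Lemma it equals this factor and is normal, a contradiction.
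\end{proof}

Since $N\ne0$, Lemma \ref{basic}(a) allows us to assume that $w_1$ does not normalize $\kk_0$. This condition does not depend on the choice of $w_1$. So $K_1$ contains no element $z$ as in Lemma \ref{central}, and in particular $\dim\cc_1=1$. Also $l_0\ge3$, since otherwise $\cc$ is abelian and $w_1$ fixes $\p_0$.

Let $T_0\supset T$ be a maximal torus of $K_0$. We claim that
\begin{equation}\label{line}
\m_0^{T_0}\text{ is a line }\bb RY,\text{ and }K_0'\text{ does not fix }Y.
\end{equation}
In type E this holds because $\m_0^T$ is the adjoint module of $\cc_0\subset\kk_0'$. Otherwise $\cc=\cc_0+\cc_1\neq\cc_0$. Then $\m_0^T=\bb RY$ is central in $\cc$, and $w_1\in\exp(\bb RY)K_0^\circ$. If $K_0'$ fixed $Y$, then $w_1$ would normalize $\kk_0'+\h=\kk_0$. This proves \eqref{line}.

Write $T_0=T'T''$, where $T'\subset K_0'$ and the torus $T''$ centralizes $K_0'$. The real $K_0'$-module $\m_0^{T''}$ has the zero weight space $\bb RY$. So $Y$ lies in a non-trivial absolutely irreducible summand $U$. The zero weight has maximal multiplicity, so all weights of $U$ have multiplicity one. By Howe's list of such modules \cite[Theorem 4.6.3]{how}, a non-trivial self-dual one with a zero weight exists only in types $A_1$, $B_k$ and $G_2$. Hence
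\[
K_0'=\Spin(2k+1),\qquad (k,l_0)=(1,3),\ (2,7),\ (3,7)\text{ or }(4,15).
\]
By Lemma \ref{central} its central involution $z$ is central in $G$. So $K_0'$ acts on $\g$ through $\SO(2k+1)$, $b_0=0$, and $\g=\kk_0+\kk_1+\kk_2$. In particular
\begin{equation}\label{quot}
\m_0\text{ is a quotient of the }H^\circ\text{-module }\p_0\oplus\p_1 .
\end{equation}

\begin{lem}
We have $l_1=1$.
\end{lem}

\begin{proof}
Otherwise $K_1'$ acts as $\SU(m)$ or $\SO(2m)$ with $m\ge3$, but not as $\SO(8)$. If $H_1'$ acts trivially on $V_0$, then the complement of $\g^{H_1'}$ in $\g=\kk_1+\p_0+\p_2$ lies in $\kk_1'$. Then $K_1'$ is normal by Lemma \ref{elem}(a). So the simple group $H_1'$ is locally a factor of the stabilizer of $\bb S^{l_0}$. By Table \ref{tsph}, $K_1'=\SU(3)$, and there are two cases.

In the first, $K_0$ acts as $\Sp(k)\Sp(1)$ and $H_1'$ acts non-trivially on $\mathrm{Im}\,\bb H$. Then $\dim\cc_0=1$, so $\dim\m_1^T\le1$. Hence the $H$-module $\mathrm{Im}\,\bb H$ occurs exactly once in $\m_1$. By the Isotropy Lemma the largest eigenvalue of the coroot of $H_1'$ on $\m_1\otimes\bb C$ is $2$, with multiplicity one. The irreducible $\SU(3)$-summand in which it occurs is therefore unique and self-dual, so it is the adjoint module. The remaining factors of $K_1$ act trivially on it by Schur's Lemma. This gives $\dim\m_1^T\ge2$, a contradiction.

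In the second case $k=2$ and $H_1'=H_0'$. By \eqref{quot} the non-trivial part of $\m_0$ under $H_0'$ consists of at most two copies of $\bb H$. So its non-trivial part under $K_0'$ is $\bb R^5\otimes\bb R^r$ with $r\le2$. By \eqref{line} the fixed space of $T''$ in $\bb R^r$ is a line, so $r=1$. By Lemma \ref{elem}(c), $\kk_0'$ lies in an ideal $\su(4)$. This ideal also contains $\kk_1'$, so it equals $\g$. But $\SU(3)$ is transitive on $\SU(4)/\Sp(2)=\bb S^5$, so $N=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{odd}]
By \eqref{quot}, $\dim\m_0\le l_0+1$, which is $4,8,8,16$ for $k=1,2,3,4$. So the non-trivial part of the $\SO(2k+1)$-module $\m_0$ is $U=\bb R^{2k+1}$. By Lemma \ref{elem}(c), $\kk_0'+U$ is an ideal. It contains $\m_0^T$, which is generated by $Y$ under $\cc_0$. As $X_1\in\cc$, \eqref{min} gives $\g=\so(2k+2)$ and $\kk_0=\so(2k+1)$. The case $k=1$ has $\h=0$. For $k=3$ the group $H^\circ=G_2$ fixes no vector of $\n=\bb R^7\oplus\bb R^7$, although it must fix $X_1$.

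So $k=2$ or $4$, and $\bb R^{2k+2}=\bb R^{2k}\oplus\bb R^2$, where $H^\circ$ acts on $\bb R^{2k}$ without zero weight and trivially on $\bb R^2$. Normalize $Y$ to generate the rotation $\rho(t)$ of $\bb R^2$ by the angle $t$. Then $X_1=sY+X'$, where $s\ne0$ and $X'\in\p_0\cap\so(2k)$ is fixed by $H^\circ$. Also $N=\bb R^{2k}\otimes e$, where $e\in\bb R^2$ is fixed by $K_0^\circ$.

Consider the trace of $b_1$ on $\exp(tX_1)N=\bb R^{2k}\otimes\rho(st)e$. It is positive at $t=0$, and by Lemma \ref{basic}(b) it is a combination of $\cos t$ and $\sin t$. It is also a quadratic form in $\rho(st)e$. Hence $|s|=\frac12$, and we may take $s=\frac12$. Then
\[
h_1^2=\exp(2\pi Y)\exp(4\pi X')=z\exp(4\pi X')
\]
fixes $v_0$, so $\exp(4\pi X')v_0=-v_0$. For $k=4$ this is impossible, since $H^\circ$ fixes no non-zero vector of $\p_0$.

For $k=2$ take $G=\SU(4)$, with $H^\circ$ the lower block $\SU(2)$ and $\cc_0$ the upper block. Then $Y=\frac i2\diag(1,1,-1,-1)$. After conjugation by $\exp\cc_0$ we have $X'=i\sigma\diag(1,-1,0,0)$ with $\sigma\ge0$. The condition above says $4\sigma=2p+1$ for an integer $p\ge0$. Thus
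\begin{equation}\label{baz}
G=\SU(4),\quad K_0^\circ=\Sp(2),\quad H^\circ=\SU(2),\quad X_1=\tfrac i4\diag(2p+2,-2p,-1,-1).
\end{equation}
This is the diagram of $B_p^{13}$; see \cite[Section 4]{gwz} and \cite{wu}.
\end{proof}

\section{Appendix}

Table \ref{tsph} lists the effective transitive actions of compact connected groups on spheres of dimension at least two. The group $\U(2)$ appears as $\Sp(1)\U(1)$, and $\SO(4)$ as $\Sp(1)\Sp(1)$. In the first row $K'$ may be a cover of $\SO(m)$. In the other rows $K'$ is the first factor and acts faithfully. In the second and third rows the stabilizer is locally $H'\times D$. Its factor $D$ acts by non-trivial scalars on the first summand of $\p$ and by conjugation on the second.

\begin{table}[ht]
\centering
\caption{Transitive actions on spheres}\label{tsph}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline
Group & $l$ & $H'$ (locally) & $\p$\\ \hline
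$\SO(m)$, $m=3$ or $m\ge5$ & $m-1$ & $\SO(m-1)$ & $\bb R^{m-1}$\\
$\SU(m)D$, $m\ge3$, $D=1,\U(1)$ & $2m-1$ & $\SU(m-1)$ & $\bb C^{m-1}\oplus\mathrm{Im}\,\bb C$\\
$\Sp(m)D$, $m\ge1$, $D=1,\U(1),\Sp(1)$ & $4m-1$ & $\Sp(m-1)$ & $\bb H^{m-1}\oplus\mathrm{Im}\,\bb H$\\
$G_2$ & $6$ & $\SU(3)$ & $\bb C^3$\\
$\Spin(7)$ & $7$ & $G_2$ & $\bb R^7$\\
$\Spin(9)$ & $15$ & $\Spin(7)$ & $\bb R^8\oplus\bb R^7$\\ \hline
\end{tabular}
\end{table}

Table \ref{tcore} lists the diagrams of the Core Lemma. To compare it with \cite[Table A]{gwz}, note that a circle in $S^3\times S^3$ with coprime slopes $(p,q)$ that meets $H$ in $d$ elements has the speeds $(2|p|/d,\,2|q|/d)$. We index $P_k$ as in \cite{gwz}, so $P_1=\bb S^7$.

\begin{table}[ht]
\centering
\caption{Definite diagrams with $\h=0$ and $N\ne0$}\label{tcore}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}
\hline
Type & $\g$ & Speeds of $X_0$ & Speeds of $X_1$ & $M$\\ \hline
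E & $\su(2)^2$ & --- & $(p,p+1)$ & $E_p^7$, $p\ge0$\\ \hline
Q & $\su(2)$ & $1$ & $\frac12$ & $\bb{CP}^2$\\
Q & $\fr u(2)$ & $1$ & $\frac12$ & $\bb S^5$\\
Q & $\su(2)^2$ & $(k,k+1)$ & $(\frac12,\frac12)$ & $Q_k$, $k\ge1$\\ \hline
P & $\su(2)$ & $\frac12$ & $\frac12$ & $\bb S^4$\\
P & $\su(2)^2$ & $(k-\frac12,k+\frac12)$ & $(\frac12,\frac12)$ & $P_k$, $k\ge1$\\
P & $\su(2)^2$ & $(\frac12,\frac32)$ & $(\frac32,\frac12)$ & $B^7$\\ \hline
\end{tabular}
\end{table}

\clearpage
\end{document}
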